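\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\C}{\mathbf C}
\newcommand{\T}{\mathbf T}
\newcommand{\p}{\partial}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\cg}{\mathcal G}
\newcommand{\cl}{\mathcal L}
\newcommand{\ca}{\mathcal A}
\newcommand{\ck}{\mathcal K}
\newcommand{\cc}{\mathcal C}
\newcommand{\dpr}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Instability of plane Rossby waves]{Linear and nonlinear instability of plane Rossby waves of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

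\begin{abstract}
Plane Rossby waves solve the quasi-geostrophic equations $q_t+\nabla^\perp\psi\cdot\nabla q+\beta\psi_{x_1}=0$ exactly, whatever their amplitude. Since the work of Lorenz and Gill, it has been accepted that every propagating wave of this kind is unstable. The evidence consists of asymptotic expansions, truncations and numerics. We prove the statement for all amplitudes and all directions.

The linearized problem splits into Jacobi pencils, and their growing modes are the zeros of a scalar function $\cg$. An inertia count for two half-infinite Jacobi matrices forces a resonance among the perturbations that have the same wavelength as the wave. Near that resonance, $\cg$ has a non-real zero.

The result applies to the barotropic and Charney--Hasegawa--Mima equations, to stratified quasi-geostrophic flow and to the dispersive surface quasi-geostrophic equation. For the first two, with any deformation radius, we obtain a complete classification: a plane wave is spectrally stable if and only if it is a zonal flow with monotone total potential vorticity. Every other plane wave is nonlinearly unstable in the energy norm on all large enough tori.
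\end{abstract}

\maketitle

\section{Introduction and motivation}

This paper is concerned with the equations
\begin{equation}\label{qg}
\p_t q+\nabla^\perp\psi\cdot\nabla q+\beta\,\p_1\psi=0,\qquad q=-\mu(|D|)\psi,
\end{equation}
posed for $x\in\R^2$ or $x\in \R^3$. Here $\beta\in\R$, and $\xi^\perp$ stands for $(-\xi_2,\xi_1)$ or $(-\xi_2,\xi_1,0)$. The symbol $\mu\in C^1(0,\infty)$ satisfies $\mu>0$ and $\mu'>0$. Section \ref{sec:ex} lists the cases of physical interest.

Fix $A\neq0$ and a wave vector $k$ with $k^\perp\neq0$, and put $\mu_k=\mu(|k|)$. The nonlinear term in \eqref{qg} vanishes on functions of $k\cdot x$, so that
\begin{equation}\label{wave}
\psi_*=2A\sin(k\cdot x-\om t),\qquad \om=ck_1,\qquad c=-\beta/\mu_k,
\end{equation}
is an exact solution. This is the plane Rossby wave. We call it \emph{propagating} if $\om\ne0$, and \emph{zonal} if $k_1=0$.

Pass to the frame that moves with speed $c$ along the first unit vector $\mathbf i$. Write $\psi=\psi_*+\phi$ and $w=-\mu(|D|)\phi$. Since $\beta=-c\mu_k$ and $\nabla^\perp\phi\cdot\nabla\psi_*=-\nabla^\perp\psi_*\cdot\nabla\phi$, equation \eqref{qg} becomes
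\begin{equation}\label{pert}
\p_t w+U\cdot\nabla\cl w+\nabla^\perp\phi\cdot\nabla w=0,
\end{equation}
where
$$
U=2A\cos(k\cdot x)\,k^\perp-c\,\mathbf i,\qquad \cl=1-\frac{\mu_k}{\mu(|D|)},\qquad \cl w=w+\mu_k\phi .
$$
Dropping the last term in \eqref{pert} gives the linearized problem
\begin{equation}\label{lin}
\p_t w+U\cdot\nabla\cl w=0 .
\end{equation}
We use two notions of instability. The wave is spectrally unstable if \eqref{lin} has an exponentially growing solution of Bloch type. It is nonlinearly unstable if arbitrarily small smooth perturbations drive the solution of \eqref{qg} to a fixed distance from all translates of the wave.

The problem goes back to Lorenz \cite{Lo}, who found that sufficiently strong waves are unstable. Gill \cite{Gi} allowed general Bloch perturbations and identified the parameter $M=2|A||k|^3/|\beta|$. For large $M$ he found an instability of Rayleigh type, and for small $M$ one driven by resonant triads. With the help of truncations to a few Fourier modes, he concluded that a propagating wave is unstable at every $M$. Later analytical and numerical studies agree with this picture, see \cite{Mi}, \cite{LS}, \cite{CNNQ}. We are not aware of a proof of it, which leads to the following

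\medskip
{\bf Question:} Is every propagating wave \eqref{wave} unstable, regardless of its amplitude and direction? Which plane waves are stable?
\medskip

Three rigorous methods are available for problems of this type. The first is the continued fraction method of Meshalkin and Sinai \cite{MS}, \cite{FSV}. It settles the case $\beta=0$, where a symmetry makes the growth rate real and the intermediate value theorem finds it. An oblique propagating wave has no such symmetry.

The second is the perturbation of resonant triads. For the related internal gravity waves, it has been carried out in \cite{BMP}, \cite{BFM}. By its nature, it is confined to small amplitudes.

The third is the Hamiltonian index count \cite{LZ}. A negative direction of $\cl$ is compatible with a growing mode, but also with a neutral mode of negative Krein signature, and the count does not tell the two apart. In this spirit, the recent preprint \cite{Beta} proves, for a family of steady $\beta$-plane flows, that the linearized operator is either spectrally unstable or structurally unstable.

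{\it We answer the first part of the question affirmatively for all the models \eqref{qg}, and we answer the second part completely for the barotropic and Charney--Hasegawa--Mima equations.}

\subsection{Examples}\label{sec:ex}

\subsubsection{The barotropic and Charney--Hasegawa--Mima equations}
In the plane, take
\begin{equation}\label{chm}
\mu(r)=r^2+F,\qquad F\geq0 .
\end{equation}
For $F=0$, this is the Euler equation on the $\beta$-plane, the setting of Lorenz and Gill. For $F>0$, the length $F^{-1/2}$ is the deformation radius. The same equation governs drift waves in a magnetized plasma \cite{HM}.

\subsubsection{Stratified quasi-geostrophic flow}
In three dimensions, $\mu(r)=r^2$ describes a uniformly stratified rotating fluid, after a rescaling of the vertical variable \cite{Pe}. The waves \eqref{wave} may then have any vertical wave number.

\subsubsection{The dispersive surface quasi-geostrophic equation}
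In the plane, $\mu(r)=r$ gives the surface quasi-geostrophic equation with a uniform background temperature gradient \cite{HPGS}. Its plane waves are edge waves.

\subsection{The Bloch decomposition}\label{sec:bloch}
The field $U$ contains only the wave vectors $0,\pm k$. We therefore look for solutions of \eqref{lin} in the form
$$
w=e^{-i\si t}\sum_{n\in\Z}w_ne^{i(p+nk)\cdot x},\qquad (w_n)\in\ell^2(\Z).
$$
This yields $SLw=\si w$, where $L$ is diagonal with entries $1-\mu_k/\mu(|p+nk|)$, and
\begin{equation}\label{S}
(Sv)_n=d_nv_n+b(v_{n+1}+v_{n-1}),\qquad d_n=-c(p_1+nk_1),\quad b=A\,k^\perp\cdot p .
\end{equation}
If $k^\perp\cdot p=0$, the Fourier modes do not interact and none of them grows. The matrices $S,L$ are real, so non-real eigenvalues come in conjugate pairs. One member of each pair gives exponential growth.

\begin{definition}
The wave \eqref{wave} is \emph{spectrally unstable} if $SL$ has a non-real eigenvalue for some $p$ with $k^\perp\cdot p\neq0$. If there is no such $p$, it is \emph{spectrally stable}.
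\end{definition}

\section{Main Results}

We first state a theorem about Jacobi pencils, and then draw its consequences for \eqref{qg}.

\subsection{Instability results for Jacobi pencils}
Let $a\neq0$ and $\ka$ be real numbers, and let $\rho$ satisfy
\begin{equation}\label{rho}
\rho\in C^1(0,\infty),\qquad \rho'>0,\qquad \rho(1)=0,\qquad \rho\leq1 .
\end{equation}
For $P=(s,\tau)$ with $\tau>0$, define operators on $\ell^2(\Z)$ by
\begin{equation}\label{model}
\left\{
\begin{array}{l}
(Sv)_n=d_nv_n+b(v_{n+1}+v_{n-1}),\qquad d_n=n+s-\ka\tau,\quad b=a\tau,\\[3pt]
L=\diag(\rho_n),\qquad \rho_n=\rho\big(\sqrt{(n+s)^2+\tau^2}\big).
\end{array}\right.
\end{equation}
The operator $S$ is self-adjoint on the domain of its diagonal part, and this domain does not depend on $P$. We work in the curvilinear triangle
$$
\Om=\{(s,\tau):\ \tau>0,\ \ 2|s|<s^2+\tau^2<1\},
$$
on which $\rho_0<0$ and $\rho_n>0$ for all $n\neq0$. Its upper side is the closed arc
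$$
\cc=\{(s,\sqrt{1-s^2}):\ |s|\leq 1/2\},
$$
with endpoints $P_\pm=(\pm\frac12,\frac{\sqrt3}{2})$. We write $\C_+=\{\si:\im\si>0\}$.

\begin{theorem}\label{th:main}
Let $a\ne0$, $\ka\in\R$, and let $\rho$ satisfy \eqref{rho}. The set of $P\in\Om$ for which $SL$ has an eigenvalue in $\C_+$ is open and non-empty, and its closure meets $\cc$. For each $P\in\Om$ there is at most one such eigenvalue.
\end{theorem}

{\bf Remarks:}
\begin{itemize}
\item There is no condition on the size of $a$, which will be proportional to the amplitude. The small parameter in the proof is the distance from $P$ to $\cc$.
\item The proof locates the instability. It accumulates at $P_+$, or else at a point of $\cc$ where one of the two halves $n\geq1$, $n\leq-1$ of $S$ is singular. In terms of Bessel functions, the latter condition reads $J_{\pm(s-\ka\tau)}(2|a|\tau)=0$. We shall not need this formula.
\item The theorem does not identify the fastest growing mode, and it gives no lower bound on the maximal growth rate.
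\end{itemize}

\subsection{Applications}

\subsubsection{Propagating waves}
\begin{theorem}\label{th:prop}
Let $\mu\in C^1(0,\infty)$ satisfy $\mu>0$ and $\mu'>0$. Then every propagating wave \eqref{wave} is spectrally unstable. There are growing modes with $|p|<|k|$ and $|p|$ arbitrarily close to $|k|$.
\end{theorem}

This covers all the models of Section \ref{sec:ex}.

\subsubsection{Classification for the barotropic and Charney--Hasegawa--Mima equations}
\begin{theorem}\label{th:class}
Let $x\in\R^2$ and let $\mu$ be given by \eqref{chm}. The wave \eqref{wave} is spectrally stable if and only if
\begin{equation}\label{kuo}
k_1=0\qquad\text{and}\qquad |\beta|\geq 2|A|\,|k|\,(|k|^2+F).
\end{equation}
If \eqref{kuo} fails, there are growing modes for a non-empty open set of $p\in\R^2$.
\end{theorem}

{\bf Remark:} Condition \eqref{kuo} says that the total potential vorticity $-\mu_k\psi_*+\beta x_2$ is a monotone function of $x_2$ alone. That it implies stability is the Rayleigh--Kuo criterion \cite{Ku}. When $\om=0$, the converse follows Tollmien's classical perturbation of a neutral mode, see \cite{Li1}, \cite{LYZ} for rigorous versions in a channel. We include this case for completeness. The new case is $\om\neq0$.

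\subsubsection{Nonlinear instability}
On a two-dimensional torus, we measure stream functions in the energy norm $\|\phi\|_E^2=\int(|\nabla\phi|^2+F\phi^2)\,dx$. As for the planar Euler equation, smooth data for \eqref{qg}, \eqref{chm} give global smooth solutions.

\begin{theorem}\label{th:nl}
In the setting of Theorem \ref{th:class}, assume that \eqref{kuo} fails. Let $\Gamma\subset\R^2$ be any lattice with $k\cdot\gamma\in2\pi\Z$ for all $\gamma\in\Gamma$. Then the following holds on $\T=\R^2/N\Gamma$, for every sufficiently large integer $N$.

There are $\theta,\Lambda>0$ and a real $\phi_0\in C^\infty(\T)$ such that, for $0<\delta<\theta$, the solution of \eqref{qg} with $\psi(0)=\psi_*(0)+\delta\phi_0$ satisfies
$$
\inf_h\|\psi(T_\delta)-h\|_E\geq\frac\theta2,\qquad T_\delta=\frac1\Lambda\log\frac\theta\delta .
$$
The infimum runs over all $h\in H^1(\T)$ that depend only on $k\cdot x$.
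\end{theorem}

In particular, the solution moves away from every translate and every multiple of the wave. The passage from linear to nonlinear instability uses the bootstrap of \cite{BGS}, \cite{VF}, \cite{Li2}.

\medskip
Section \ref{sec:main} contains the proof of Theorem \ref{th:main}, except for one lemma on half-line resolvents, which is left to the Appendix. Theorems \ref{th:prop} and \ref{th:class} are derived in Section \ref{sec:lin}, and Theorem \ref{th:nl} in Section \ref{sec:nl}.

\section{Proof of Theorem \ref{th:main}}\label{sec:main}

\subsection{Reduction to a scalar function}\label{sec:G}
On $\Om$, the operator $L$ has a single negative direction. We invert the pencil on its complement and are left with one scalar equation. This is the reduction of Stanislavova and Stefanov \cite{SS} for pencils of Morse index one. For tridiagonal matrices, it gives the continued fraction of \cite{MS}.

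Everything in this subsection remains true, with the same proofs, if the diagonal in \eqref{model} is replaced by the constant $d_n=\ka\tau$. We will need that variant in Section \ref{sec:lin}.

Let $e_n$ be the standard basis of $\ell^2$. Let $I$ be a half-line $\{n\geq j\}$ or $\{n\leq j\}$, and let $S_I$ be the restriction of the matrix $S$ to $I$. If $\rho_n>0$ for all $n\in I$, put
$$
\Sigma_I=\diag(1/\rho_n)_{n\in I},\qquad m_I(\si;P)=\dpr{(S_I-\si\Sigma_I)^{-1}e_j}{e_j}.
$$
We write $S_{\geq j}$, $m_{\leq j}$ and so on.

\begin{lemma}\label{le:m}
Suppose that $\rho_n(P_0)>0$ for all $n\in I$. Then, for $P$ near $P_0$ and $\si\in\C_+$, the following hold.
\begin{enumerate}
\item[(a)] $S_I-\si\Sigma_I$ is invertible. The function $m_I$ is holomorphic in $\si$, with $\im m_I>0$ and $|m_I|\leq\rho_j/\im\si$.
\item[(b)] There is $\varepsilon(P)$, tending to $0$ as $P\to P_0$, such that
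$$
|m_I(\si;P)-m_I(\si;P_0)|\leq\frac{C|P-P_0|+|\si|\,\varepsilon(P)}{(\im\si)^2}.
$$
\item[(c)] As $\si\to0$ non-tangentially, $\si\, m_I(\si;P_0)\to-R$ for some $R\geq0$. If $S_I(P_0)$ has a non-trivial kernel, then $R>0$.
\item[(d)] If $S_I(P_0)$ is invertible, then $m_I(\si;P)\to\dpr{S_I(P_0)^{-1}e_j}{e_j}$ as $(\si,P)\to(0,P_0)$.
\end{enumerate}
\end{lemma}

For $P\in\Om$ and $\si\in\C_+$, define
\begin{equation}\label{G}
\cg(\si;P)=d_0-\frac{\si}{\rho_0}-b^2\big(m_{\geq1}(\si;P)+m_{\leq-1}(\si;P)\big).
\end{equation}

\begin{proposition}\label{pr:G}
For $P\in\Om$, the eigenvalues of $SL$ in $\C_+$ are the zeros of $\cg(\cdot\,;P)$, and there is at most one. The set of $P\in\Om$ for which a zero exists is open.
\end{proposition}

\begin{proof}
On $\Om$, the operator $L$ is bounded and has a bounded inverse. With $v=Lw$, the equation $SLw=\si w$ becomes $(S-\si L^{-1})v=0$. By Lemma \ref{le:m}(a), its rows with $n\neq0$ are equivalent to
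$$
v|_{n\geq1}=-bv_0(S_{\geq1}-\si\Sigma_{\geq1})^{-1}e_1,\qquad
v|_{n\leq-1}=-bv_0(S_{\leq-1}-\si\Sigma_{\leq-1})^{-1}e_{-1}.
$$
Hence $v\neq0$ if and only if $v_0\neq0$. The remaining row reads $\cg(\si;P)v_0=0$.

The zeros of $\cg$ are the fixed points of
$$
\si\mapsto|\rho_0|\big(b^2m_{\geq1}(\si)+b^2m_{\leq-1}(\si)-d_0\big).
$$
This is a holomorphic self-map of $\C_+$. It stays bounded as $\si\to i\infty$, so it is not the identity. By the Schwarz lemma, it has at most one fixed point.

Finally, Lemma \ref{le:m}(b) shows that $\cg$ is continuous in $P$, locally uniformly in $\si$. By Hurwitz's theorem, a zero persists under small changes of $P$.
\end{proof}

It remains to produce zeros of $\cg$ for some $P$ arbitrarily close to $\cc$. We record where the numbers $\rho_n$ vanish on that arc. On all of $\cc$ we have $\rho_0=0$. In addition, $\rho_{-1}=0$ at $P_+$ and $\rho_1=0$ at $P_-$. Every other $\rho_n$ is positive.

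\subsection{Analysis close to a singular point of the arc}

\begin{proposition}\label{pr:arc}
Let $P_0\in\cc$. Assume that one of the following holds:
\begin{enumerate}
\item[(i)] $P_0\neq P_-$ and $S_{\geq1}(P_0)$ has a non-trivial kernel;
\item[(ii)] $P_0\neq P_+$ and $S_{\leq-1}(P_0)$ has a non-trivial kernel.
\end{enumerate}
Then there are points $P\in\Om$, arbitrarily close to $P_0$, for which $\cg(\cdot\,;P)$ has a zero.
\end{proposition}

\begin{proof}
Let $P(t)=P_0+tH$. We take $H=-P_0$ if $P_0\ne P_\pm$, and $H=(\mp1,0)$ if $P_0=P_\pm$. For small $t>0$, we have $P(t)\in\Om$ and
$$
\rho_0(P(t))=-\gamma t+o(t)\qquad\text{for some }\gamma>0 .
$$

Let $I$ be either of the half-lines $\{n\geq1\}$, $\{n\leq-1\}$, and let $j=\pm1$ be its endpoint. We claim that there is $R_I\geq0$ such that
\begin{equation}\label{lim}
\sqrt t\;m_I(\sqrt t\,z;P(t))\to-\frac{R_I}{z}\qquad\text{as }t\to0+,
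\end{equation}
locally uniformly for $z\in\C_+$.

Suppose first that $\rho_j(P_0)>0$. By Lemma \ref{le:m}(b), replacing $P(t)$ by $P_0$ changes the left side of \eqref{lim} by at most
$$
\frac{C\sqrt t+|z|\,\varepsilon(P(t))}{(\im z)^2}=o(1).
$$
So \eqref{lim} follows from Lemma \ref{le:m}(c). Suppose next that $\rho_j(P_0)=0$. By Lemma \ref{le:m}(a), applied at $P(t)$, the left side of \eqref{lim} is at most $\rho_j(P(t))/\im z$ in modulus. So \eqref{lim} holds with $R_I=0$.

The half-line named in (i) or (ii) falls under the first case, and its $R_I$ is positive. Hence the sum $R$ of the two numbers $R_I$ is positive. From \eqref{G} and \eqref{lim},
$$
\sqrt t\;\cg(\sqrt t\,z;P(t))\to\frac z\gamma+\frac{b^2R}{z},\qquad b=b(P_0)\neq0,
$$
locally uniformly in $\C_+$. The limit is not identically zero, and it vanishes at $z=i|b|\sqrt{\gamma R}$. Hurwitz's theorem gives a zero of $\cg(\cdot\,;P(t))$ for all small $t>0$.
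\end{proof}

\subsection{Analysis close to the corner}
At $P_+$, two neighboring entries of $L$ vanish together. Suppose that $S_{\geq1}(P_+)$ and $S_{\leq-2}(P_+)$ are invertible. We can then define the real numbers
\begin{equation}\label{alpha}
\alpha=d_0-b^2\dpr{S_{\geq1}^{-1}e_1}{e_1},\qquad
\alpha'=d_{-1}-b^2\dpr{S_{\leq-2}^{-1}e_{-2}}{e_{-2}},
\end{equation}
where everything is evaluated at $P_+$.

\begin{proposition}\label{pr:corner}
Suppose that $S_{\geq1}(P_+)$ and $S_{\leq-2}(P_+)$ are invertible, and that $\alpha\geq0\geq\alpha'$. Then there are points $P\in\Om$, arbitrarily close to $P_+$, for which $\cg(\cdot\,;P)$ has a zero.
\end{proposition}

\begin{proof}
Let $b=b(P_+)$. We first choose $\xi,\eta>0$ with
\begin{equation}\label{disc}
(\xi\alpha+\eta\alpha')^2<4\xi\eta\, b^2 .
\end{equation}
Take $\xi=|\alpha'|+\epsilon$ and $\eta=\alpha+\epsilon$. The left side of \eqref{disc} equals $\epsilon^2(\alpha-|\alpha'|)^2$. The right side is at least $4b^2\epsilon(\alpha+|\alpha'|+\epsilon)$. So \eqref{disc} holds for small $\epsilon>0$.

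At $P_+$, the gradients of $\rho_0$ and $\rho_{-1}$ are $\rho'(1)(\frac12,\frac{\sqrt3}2)$ and $\rho'(1)(-\frac12,\frac{\sqrt3}2)$. They are linearly independent. Hence there is a vector $H$ such that, along $P(t)=P_++tH$,
$$
\rho_0=-\xi t+o(t),\qquad \rho_{-1}=\eta t+o(t).
$$
In particular, $P(t)\in\Om$ for small $t>0$. Eliminating the rows $n\leq-2$ gives
$$
m_{\leq-1}=\Big(d_{-1}-\frac{\si}{\rho_{-1}}-b(P)^2\,m_{\leq-2}\Big)^{-1}.
$$
Put $\si=tz$ and apply Lemma \ref{le:m}(d) to $m_{\geq1}$ and $m_{\leq-2}$. We obtain
$$
\cg(tz;P(t))\to\alpha+\frac z\xi-\frac{b^2}{\alpha'-z/\eta},
$$
locally uniformly in $\C_+$. The limit vanishes exactly when
$$
(z+\xi\alpha)(z-\eta\alpha')+\xi\eta\, b^2=0 .
$$
The discriminant of this quadratic is $(\xi\alpha+\eta\alpha')^2-4\xi\eta\, b^2$, which is negative by \eqref{disc}. So there is a root in $\C_+$, and Hurwitz's theorem applies again.
\end{proof}

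\subsection{The inertia count}
We now show that one of the two previous propositions always applies. The point is that $P_+$ and $P_-$ describe the same matrix, with indices shifted by one.

\begin{proposition}\label{pr:count}
If no $P_0\in\cc$ satisfies \textup{(i)} or \textup{(ii)} of Proposition \ref{pr:arc}, then the hypotheses of Proposition \ref{pr:corner} hold.
\end{proposition}

\begin{proof}
Since $d_n\to\pm\infty$ as $n\to\pm\infty$, the operators $S_{\geq j}$ and $-S_{\leq j}$ are bounded below and have compact resolvent. In particular, they are invertible whenever their kernel is trivial. They depend on $P$ through a bounded, norm-continuous term, so their ordered eigenvalues are continuous in $P$. Write $\mathbf n(\cdot)$ for the number of strictly negative eigenvalues.

The points $P_\pm$ have the same $\tau$, and $d_n(P_-)=d_{n-1}(P_+)$. A shift of indices therefore identifies
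\begin{equation}\label{shift}
S_{\geq1}(P_-)\simeq S_{\geq0}(P_+),\qquad S_{\leq-1}(P_-)\simeq S_{\leq-2}(P_+).
\end{equation}
Since (i) fails at $P_+$ and (ii) fails at $P_-$, both $S_{\geq1}(P_+)$ and $S_{\leq-2}(P_+)$ are invertible.

The operator $S_{\geq1}$ has no kernel on the connected set $\cc\setminus\{P_-\}$. So $\mathbf n(S_{\geq1})$ is constant on that set. At $P_-$ it cannot be larger, because negative eigenvalues persist under perturbation. By \eqref{shift},
\begin{equation}\label{n1}
\mathbf n(S_{\geq0}(P_+))\leq\mathbf n(S_{\geq1}(P_+)).
\end{equation}
The same argument, applied to $-S_{\leq-1}$ on $\cc\setminus\{P_+\}$, gives
\begin{equation}\label{n2}
\mathbf n(-S_{\leq-1}(P_+))\leq\mathbf n(-S_{\leq-1}(P_-))=\mathbf n(-S_{\leq-2}(P_+)).
\end{equation}

Now evaluate everything at $P_+$. For $v=(v_0,v')$ in the domain of $S_{\geq0}$, completing the square yields
$$
\dpr{S_{\geq0}v}{v}=\alpha|v_0|^2+\dpr{S_{\geq1}v''}{v''},\qquad v''=v'+bv_0S_{\geq1}^{-1}e_1 .
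$$
If $\alpha<0$, this gives $\mathbf n(S_{\geq0})=\mathbf n(S_{\geq1})+1$, which contradicts \eqref{n1}. In the same way, $\alpha'>0$ gives $\mathbf n(-S_{\leq-1})=\mathbf n(-S_{\leq-2})+1$, which contradicts \eqref{n2}. Thus $\alpha\geq0\geq\alpha'$.
\end{proof}

By Propositions \ref{pr:arc}, \ref{pr:corner} and \ref{pr:count}, the function $\cg(\cdot\,;P)$ has a zero for a sequence of $P\in\Om$ that converges to a point of $\cc$. Together with Proposition \ref{pr:G}, this proves Theorem \ref{th:main}.

\section{Linear stability analysis for the plane waves}\label{sec:lin}

We return to Section \ref{sec:bloch} and take
\begin{equation}\label{param}
p=sk+\tau\frac{|k|}{|k^\perp|}k^\perp,\qquad \rho(r)=1-\frac{\mu(|k|)}{\mu(|k|r)} .
\end{equation}
Then $\rho$ satisfies \eqref{rho}. Since $|p+nk|^2=|k|^2((n+s)^2+\tau^2)$, the matrix $L$ has the form \eqref{model}. The entries \eqref{S} become
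\begin{equation}\label{entries}
d_n=-\om(n+s)+\frac{c\,k_2|k|}{|k^\perp|}\,\tau,\qquad b=A|k||k^\perp|\,\tau .
\end{equation}

\subsection{Proof of Theorem \ref{th:prop}}
Let $\om=ck_1\neq0$. By \eqref{entries}, the matrix $-\om^{-1}S$ has the form \eqref{model}, with
$$
a=-\frac{A|k||k^\perp|}{\om}\neq0,\qquad \ka=\frac{k_2|k|}{k_1|k^\perp|}.
$$
Theorem \ref{th:main} provides non-real eigenvalues for an open set of $(s,\tau)\in\Om$ whose closure meets $\cc$. We have $|p|<|k|$ on $\Om$ and $|p|=|k|$ on $\cc$, so the theorem follows.

\subsection{Proof of Theorem \ref{th:class}}
In the plane, $(s,\tau)\mapsto p$ is a linear isomorphism. So the case $\om\neq0$, including the openness, is covered by the previous subsection.

Let $\om=0$, that is, $\beta=0$ or $k_1=0$. Now \eqref{entries} reads
$$
d_n=\ka\tau,\quad b=a\tau,\qquad\text{where}\quad \ka=ck_2,\quad a=A|k|^2 .
$$
In this case, \eqref{kuo} is equivalent to $|\ka|\geq2|a|$.

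\subsubsection{Stability for $|\ka|\geq2|a|$}
Let $\tau\neq0$. On the Fourier series side, $S$ is multiplication by $\tau(\ka+2a\cos\vartheta)$. This function has one sign and vanishes at no more than one point of the circle. So $\dpr{Sv}{v}\neq0$ for $v\neq0$.

Suppose that $SLw=\si w$ with $\si\notin\R$, and put $v=Lw$. Then $\dpr{Sv}{v}=\si\dpr{w}{Lw}$. Both inner products are real, so both vanish. Hence $v=0$, and $w=\si^{-1}Sv=0$.

\subsubsection{Instability for $|\ka|<2|a|$}
We use the variant of Section \ref{sec:G} with constant diagonal. Take $P(t)=(0,1-t)$, which lies in $\Om$ for small $t>0$. By symmetry, $m_{\leq-1}=m_{\geq1}$ at these points. With $f=F/|k|^2$,
$$
\Sigma_{\geq1}=1+V,\qquad V=\diag\Big(\frac{1+f}{n^2+\tau^2-1}\Big)_{n\geq1},
$$
and the entries of $V$ are summable, uniformly for $\tau\in[\frac12,1]$.

For $\si\in\C_+$, let $\zeta$ be the root of $b(\zeta+\zeta^{-1})=\si-\ka\tau$ with $|\zeta|<1$. The matrix of $G=(S_{\geq1}-\si)^{-1}$ is
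$$
G_{nj}=\frac{\zeta^{|n-j|}-\zeta^{n+j}}{b(\zeta-\zeta^{-1})},\qquad\text{so that}\quad G_{11}=-\frac\zeta b .
$$
Let $(\si,t)\to(0,0)$. The two roots of the equation for $\zeta$ tend to the distinct numbers $(-\ka\pm i\sqrt{4a^2-\ka^2})/(2a)$. Hence $\sup_{n,j}|G_{nj}|$ stays bounded. Since $\im G_{11}>0$, we also have
$$
G_{11}\to\frac{\ka+i\sqrt{4a^2-\ka^2}}{2a^2}.
$$

The vector $y=(S_{\geq1}-\si\Sigma_{\geq1})^{-1}e_1$ belongs to $\ell^2\subset\ell^\infty$ and solves $y=Ge_1+\si GVy$. The operator $GV$ is uniformly bounded on $\ell^\infty$. Thus $\|y\|_{\ell^\infty}\leq C$ for small $\si$ and $t$, and $m_{\geq1}=y_1=G_{11}+O(|\si|)$. Since $\rho_0=-\rho'(1)t+o(t)$, formula \eqref{G} gives
$$
\cg(tz;P(t))\to\frac{z}{\rho'(1)}-i\sqrt{4a^2-\ka^2},
$$
locally uniformly in $\C_+$. The limit has a zero in $\C_+$. Hurwitz's theorem and Proposition \ref{pr:G} yield an open set of unstable $p$. This completes the proof of Theorem \ref{th:class}.

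\section{Proof of Theorem \ref{th:nl}}\label{sec:nl}

Let $\Gamma^*$ be the dual lattice of $\Gamma$, so that $k\in\Gamma^*$. The Fourier modes on $\T$ have wave vectors in $N^{-1}\Gamma^*$. For all large $N$, this lattice meets the open set of unstable $p$ from Theorem \ref{th:class}. We fix such an $N$. The corresponding growing mode then lies in $L^2(\T)$ and has mean zero.

Let $X$ be the space of mean-zero elements of $H^{-1}(\T)$. We use the norm $\|w\|_X=\|\phi\|_E$, where $w=(\Delta-F)\phi$ and $\phi$ has mean zero. With $u=\nabla^\perp\phi$, equation \eqref{pert} reads
\begin{equation}\label{evol}
\p_tw=\ca w-\operatorname{div}(uw),\qquad \ca=-U\cdot\nabla+\ck,\qquad \ck w=-\mu_k\,U\cdot\nabla\phi .
\end{equation}

\subsection{The linear semigroup}

\begin{proposition}\label{pr:semi}
The operator $\ca$ on $X$ has an eigenvalue $\lambda$, with $\Lambda=\re\lambda>0$, such that
\begin{equation}\label{growth}
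\|e^{t\ca}\|_{X\to X}\leq Ce^{3\Lambda t/2},\qquad t\geq0 .
\end{equation}
It has a smooth eigenfunction $g$ whose Fourier support lies on a line $\{\xi:\xi\cdot k^\perp=\nu\}$ with $\nu\neq0$.
\end{proposition}

\begin{proof}
The flow of $U$ is the measure-preserving map
$$
x\mapsto x-ct\,\mathbf i+2Ak^\perp\int_0^t\cos(k\cdot x-\om t')\,dt' .
$$
Each of its spatial derivatives is $O(1+|t|)$. So the group $e^{-tU\cdot\nabla}$ grows at most polynomially on $H^j(\T)$ for each integer $j\geq0$, and by duality on $X$. The operator $\ck$ maps $H^j$ to $H^{j+1}$, and is therefore compact on $X$.

We use two standard facts \cite[Corollary IV.2.11 and Proposition IV.2.12]{EN}. A compact perturbation of a generator does not change the essential growth bound of the semigroup. If the growth bound exceeds the essential growth bound, it is the real part of an eigenvalue.

Here the essential growth bound of $e^{t\ca}$ is at most $0$. The growth bound is positive, because of the growing mode found above. This gives $\lambda$ and \eqref{growth}.

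An eigenfunction $g$ satisfies
$$
g=\int_0^\infty e^{-\lambda t}e^{-tU\cdot\nabla}\ck g\,dt .
$$
Each use of this identity gains one derivative, so $g$ is smooth.

The operator $\ca$ couples only wave vectors that differ by multiples of $k$, so it preserves $\xi\cdot k^\perp$. Projecting $g$, we may assume that its Fourier support lies on a single line $\xi\cdot k^\perp=\nu$. On the line $\nu=0$, we have $\ca=c\,\p_1\cl$, a Fourier multiplier with imaginary symbol. Hence $\nu\neq0$.
\end{proof}

\subsection{The bootstrap}
The functions $g$ and $\bar g$ have disjoint Fourier supports. We may therefore normalize $g$ so that
\begin{equation}\label{norm}
\|\re(e^{\lambda t}g)\|_X=e^{\Lambda t}\qquad\text{for all }t .
\end{equation}
Define $\phi_0$ by $(\Delta-F)\phi_0=\re g$. Let $w$ be the solution of \eqref{evol} with $w(0)=\delta\re g$. All constants below are independent of $\delta$.

Let $[0,T_*)$ be the maximal interval on which $\|w(t)\|_X<2\delta e^{\Lambda t}$. We can write \eqref{evol} as
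$$
\p_tw+(U+u)\cdot\nabla w=-\mu_k\,U\cdot\nabla\phi ,
$$
and $U+u$ is divergence free. Hence $\frac d{dt}\|w\|_{L^4}\leq C\|u\|_{L^4}$.

We have $\|u\|_{W^{1,4}}\leq C\|w\|_{L^4}$ and $\|u\|_{L^2}\leq\|w\|_X$. Since $W^{1,4}(\T)$ embeds compactly in $L^4(\T)$, it follows that $\|u\|_{L^4}\leq\epsilon\|w\|_{L^4}+C_\epsilon\|w\|_X$ for every $\epsilon>0$. Choosing $\epsilon$ small, we get
$$
\frac d{dt}\|w\|_{L^4}\leq\frac\Lambda2\|w\|_{L^4}+C\|w\|_X .
$$
By Gronwall's inequality, $\|w(t)\|_{L^4}\leq C\delta e^{\Lambda t}$ on $[0,T_*)$. Consequently,
$$
\|\operatorname{div}(uw)\|_X\leq\|uw\|_{L^2}\leq C\|w\|_{L^4}^2\leq C\delta^2e^{2\Lambda t}.
$$
Duhamel's formula and \eqref{growth} now give, for $t<T_*$,
\begin{equation}\label{duh}
\|w(t)-\delta\re(e^{\lambda t}g)\|_X\leq C\delta^2\int_0^te^{3\Lambda(t-t')/2}e^{2\Lambda t'}dt'\leq C_1\delta^2e^{2\Lambda t}.
\end{equation}

Put $\theta=1/(2C_1)$, and recall that $\delta e^{\Lambda T_\delta}=\theta$. For $t\leq T_\delta$, the right side of \eqref{duh} is at most $\frac12\delta e^{\Lambda t}$. By \eqref{norm}, we then have $\|w(t)\|_X\leq\frac32\delta e^{\Lambda t}$ for all such $t<T_*$. By continuity, $T_*>T_\delta$.

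Let $\Pi$ be the projection onto the Fourier modes with $\xi\cdot k^\perp\neq0$. It is an orthogonal projection for $\|\cdot\|_X$ and for $\|\cdot\|_E$, and it commutes with translations. It fixes $g$ and $\bar g$, and it annihilates every function of $k\cdot x$. For any such function $h$, \eqref{norm} and \eqref{duh} yield
$$
\|\psi(T_\delta)-h\|_E\geq\|\Pi w(T_\delta)\|_X\geq\theta-\frac\theta2=\frac\theta2 .
$$
Theorem \ref{th:nl} is proved.

\appendix

\section{Proof of Lemma \ref{le:m}}

We drop the subscript $I$. The distances $\sqrt{(n+s)^2+\tau^2}$, $n\in I$, exceed $1$ at $P_0$ and tend to infinity with $|n|$. So there is $r_0>1$ such that all of them are at least $r_0$ when $P$ is near $P_0$.

On $[r_0,\infty)$, the function $1/\rho$ is continuous, decreasing and at least $1$. It is therefore bounded and uniformly continuous. Each of the distances is a $1$-Lipschitz function of $P$. It follows that $\Sigma$ is bounded, that $\Sigma\geq1$, and that
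\begin{equation}\label{diff}
\varepsilon(P):=\|\Sigma(P)-\Sigma(P_0)\|\to0,\qquad \|S(P)-S(P_0)\|\leq C|P-P_0| .
\end{equation}

(a) The operator $B=\Sigma^{-1/2}S\Sigma^{-1/2}$ is self-adjoint, and
$$
(S-\si\Sigma)^{-1}=\Sigma^{-1/2}(B-\si)^{-1}\Sigma^{-1/2}.
$$
Hence
\begin{equation}\label{res}
\|(S-\si\Sigma)^{-1}\|\leq\frac1{\im\si},\qquad m(\si)=\rho_j\dpr{(B-\si)^{-1}e_j}{e_j}.
\end{equation}
All the claims in (a) follow from the spectral theorem.

(b) Combine the resolvent identity with \eqref{diff} and the first bound in \eqref{res}.

(c) Let $Q$ be the orthogonal projection onto the kernel of $B(P_0)$. By the spectral theorem and dominated convergence, $\si m(\si;P_0)\to-\rho_j\|Qe_j\|^2$ as $\si\to0$ non-tangentially. So $R=\rho_j\|Qe_j\|^2$.

Suppose that $S(P_0)\chi=0$ with $\chi\neq0$. If $\chi_j$ were zero, the three-term recurrence with $b\neq0$ would force all the entries of $\chi$ to vanish, one after another. Thus $\Sigma^{1/2}\chi$ is an element of $\ker B(P_0)$ that is not orthogonal to $e_j$. Hence $R>0$.

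(d) By \eqref{diff}, the difference between $S(P)-\si\Sigma(P)$ and $S(P_0)$ tends to zero in norm as $(\si,P)\to(0,P_0)$. The inverses therefore converge in norm. \qed

\begin{thebibliography}{99}

\bibitem{BGS} C. Bardos, Y. Guo, W. Strauss, \emph{Stable and unstable ideal plane flows}, Chinese Ann. Math. Ser. B 23 (2002), 149--164.

\bibitem{BFM} R. Bianchini, L. Franzoi, A. Maspero, \emph{Nonlinear instability of internal waves in the two-dimensional Boussinesq equations}, arXiv:2612.05988.

\bibitem{BMP} R. Bianchini, A. Maspero, S. Pasquali, \emph{Instabilities of internal gravity waves in the two-dimensional Boussinesq system}, arXiv:2507.10390.

\bibitem{CNNQ} C. Connaughton, B. Nadiga, S. Nazarenko, B. Quinn, \emph{Modulational instability of Rossby and drift waves and generation of zonal jets}, J. Fluid Mech. 654 (2010), 207--231.

\bibitem{EN} K.-J. Engel, R. Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer, 2000.

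\bibitem{FSV} S. Friedlander, W. Strauss, M. Vishik, \emph{Nonlinear instability in an ideal fluid}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 14 (1997), 187--209.

\bibitem{Gi} A. E. Gill, \emph{The stability of planetary waves on an infinite beta-plane}, Geophys. Fluid Dyn. 6 (1974), 29--47.

\bibitem{HM} A. Hasegawa, K. Mima, \emph{Pseudo-three-dimensional turbulence in magnetized nonuniform plasma}, Phys. Fluids 21 (1978), 87--92.

\bibitem{HPGS} I. Held, R. Pierrehumbert, S. Garner, K. Swanson, \emph{Surface quasi-geostrophic dynamics}, J. Fluid Mech. 282 (1995), 1--20.

\bibitem{Ku} H.-L. Kuo, \emph{Dynamic instability of two-dimensional nondivergent flow in a barotropic atmosphere}, J. Meteorol. 6 (1949), 105--122.

\bibitem{LS} Y. Lee, L. M. Smith, \emph{Stability of Rossby waves in the $\beta$-plane approximation}, Physica D 179 (2003), 53--91.

\bibitem{Li1} Z. Lin, \emph{Instability of some ideal plane flows}, SIAM J. Math. Anal. 35 (2003), 318--356.

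\bibitem{Li2} Z. Lin, \emph{Nonlinear instability of ideal plane flows}, Int. Math. Res. Not. 2004, no. 41, 2147--2178.

\bibitem{LYZ} Z. Lin, J. Yang, H. Zhu, \emph{Barotropic instability of shear flows}, Stud. Appl. Math. 144 (2020), 289--326.

\bibitem{LZ} Z. Lin, C. Zeng, \emph{Instability, index theorem, and exponential trichotomy for linear Hamiltonian PDEs}, Mem. Amer. Math. Soc. 275 (2022), no. 1347.

\bibitem{Lo} E. N. Lorenz, \emph{Barotropic instability of Rossby wave motion}, J. Atmos. Sci. 29 (1972), 258--264.

\bibitem{MS} L. D. Meshalkin, Ya. G. Sinai, \emph{Investigation of the stability of a stationary solution of a system of equations for the plane movement of an incompressible viscous liquid}, J. Appl. Math. Mech. 25 (1961), 1700--1705.

\bibitem{Mi} R. P. Mied, \emph{The instabilities of finite-amplitude barotropic Rossby waves}, J. Fluid Mech. 86 (1978), 225--246.

\bibitem{Pe} J. Pedlosky, \emph{Geophysical Fluid Dynamics}, 2nd ed., Springer, 1987.

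\bibitem{SS} M. Stanislavova, A. Stefanov, \emph{Linear stability analysis for travelling waves of second order in time PDE's}, Nonlinearity 25 (2012), 2625--2654.

\bibitem{VF} M. Vishik, S. Friedlander, \emph{Nonlinear instability in two dimensional ideal fluids: the case of a dominant eigenvalue}, Comm. Math. Phys. 243 (2003), 261--273.

\bibitem{Beta} \emph{On the stability and instability of a family of $\beta$-plane steady flows}, preprint, arXiv:2612.34232.

\end{thebibliography}

\end{document}
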